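# Decomposing 3-edge-connected graphs of linear minimum degree into paths of any given length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Barát–Thomassen conjecture, now a theorem, says that for every tree $T$ all graphs of sufficiently large edge-connectivity and size divisible by $|E(T)|$ decompose into copies of $T$. For the path of length $\ell$, the best known bound on the required edge-connectivity was quadratic in $\ell$, even for bipartite graphs. We prove that there is an absolute constant $C$ such that every 3-edge-connected graph with minimum degree at least $C\ell$ and size divisible by $\ell$ decomposes into paths of length $\ell$. The edge-connectivity 3 is optimal, and the degree bound is optimal up to the value of $C$. We also prove that every Eulerian graph with minimum degree at least $C\ell$ has an Euler tour in which any $\ell$ consecutive edges form a path.

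## 1. Introduction

A *decomposition* of a graph $G$ is a family of subgraphs whose edge sets partition $E(G)$. It is an *$H$-decomposition* when all these subgraphs are copies of $H$, which requires $|E(H)|$ to divide $|E(G)|$. Barát and Thomassen [2] conjectured that, for trees, large edge-connectivity makes this condition sufficient. Their conjecture was confirmed by Bensmail, Harutyunyan, Le, Merker and Thomassé.

**Theorem 1.1** ([3]). *For every tree $T$ there is an integer $k$ such that all $k$-edge-connected graphs of size divisible by $|E(T)|$ have a $T$-decomposition.*

Let $k_T$ be the least such integer, and let $k'_T$ be the least one that works for bipartite graphs. We write $P_\ell$ for the path with $\ell$ edges. Thomassen [18, 19] proved that $k_{P_\ell}$ exists when $\ell$ is 3 or a power of 2. Botler, Mota, Oshiro and Wakabayashi [5] settled all paths. They showed that $k'_{P_\ell}\le 4\ell^2+10\ell-4$ for odd $\ell$, and gave a similar quadratic bound for even $\ell$. For an arbitrary tree with $m$ edges, Hasanvand [8] showed that edge-connectivity $O(m)$ together with minimum degree $2^{O(m)}$ is enough.

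For paths, the degrees matter more than the edge-connectivity. Bensmail, Harutyunyan, Le and Thomassé [4] proved that edge-connectivity 24 suffices when the minimum degree is large in terms of $\ell$, and that edge-connectivity 2 does not. Klimošová and Thomassé closed this gap.

**Theorem 1.2** ([9]). *For every $\ell$ there is $d_\ell$ such that all 3-edge-connected graphs with minimum degree at least $d_\ell$ and size divisible by $\ell$ have a $P_\ell$-decomposition.*

An Euler tour is *$\ell$-self-avoiding* if each of its segments of length at most $\ell$ is a path. Le proved the following conjecture of Häggkvist and Kriesell. Häggkvist had also asked for the least possible value of $d'_\ell$ (see [11]).

**Theorem 1.3** ([11]). *For every $\ell$ there is $d'_\ell$ such that all Eulerian graphs with minimum degree at least $d'_\ell$ have an $\ell$-self-avoiding Euler tour.*

Neither statement comes with an estimate. To our knowledge, no subquadratic bound was known for any of $k'_{P_\ell}$, $k_{P_\ell}$, $d_\ell$ and $d'_\ell$. We determine the order of all four. We prove that **Theorems 1.2 and 1.3 hold with $d_\ell=d'_\ell=C\ell$ for an absolute constant $C$** (Theorems 7.2 and 7.1). Consequently,
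$$\ell/2\le k'_{P_\ell}\le k_{P_\ell}\le C\ell\qquad(\ell\ge3).$$

The earlier proofs need many paths ending at each vertex. For instance, the Disentangling Lemma of [5] asks for about $\ell/2$ hanging edges at every vertex, and this forces an average degree of order $\ell^2$. With degrees of order $\ell$, a typical vertex is an end of only a bounded number of $\ell$-paths. Our main tool works in this range. It combines a flow argument with Lovász's path construction [12] to decompose a graph into long paths with a prescribed number of ends at each vertex. We then join these paths, using a coloring of the vertices to keep consecutive paths disjoint.

Several ideas come from earlier work. From [4] we take the plan of repairing parities with $\ell$-paths and then cutting an Euler tour made of long paths. From [9] we take the use of highly edge-connected parts as absorbers, with lengths recorded modulo $\ell$. Random vertex partitions were used to keep paths disjoint in the approximate decompositions of regular graphs of Montgomery, Müyesser, Pokrovskiy and Sudakov [15].

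Section 2 collects notation and known results, and Section 3 proves the main tool, the *Prescribed Ends Lemma*. In Section 4 we find disjoint, well-colored subgraphs called *clusters*. Sections 5 and 6 decompose the edges outside and inside the clusters, respectively, and Section 7 deduces the main theorems. The table shows how the main steps depend on each other.

| Result | Content | Main ingredients |
|---|---|---|
| Lemma 3.4 | long paths with prescribed ends | 3.1, 3.3 |
| Lemma 4.3 | clusters | 4.2 |
| Theorem 5.2 | edges outside the clusters | 2.2, 2.3, 4.3, 5.1 |
| Lemma 6.1 | self-avoiding tours | 3.4, 4.5 |
| Theorem 6.6 | edges inside a cluster | 3.1, 4.4, 4.5, 6.1 |
| Theorems 7.1, 7.2 | main results | 5.2, 6.1, 6.6 |

## 2. Notation and auxiliary results

Graphs are finite and simple, whereas *multigraphs* may have loops and parallel edges. A graph is *even* if all its degrees are even, and *Eulerian* if it is even and connected. For a vertex set $S$, we write $\partial_H(S)$ for the number of edges of $H$ with exactly one end in $S$. A multigraph with one vertex counts as $k$-edge-connected for every $k$. The letter $\ell$ always denotes a positive integer.

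A *path family* is a set $\mathcal P$ of pairwise edge-disjoint paths of positive length. A set of edges is regarded as a family of paths of length one. We denote by $\mathcal P(v)$ the number of members of $\mathcal P$ that have $v$ as an end-vertex. If $\mathcal P$ decomposes $H$, then $\mathcal P(v)\equiv d_H(v)\pmod 2$. The *end graph* of $\mathcal P$ is the multigraph with one edge for each member of $\mathcal P$, joining its two end-vertices.

### 2.1. Detachments

A *detachment* of a multigraph $\Gamma$ is obtained by replacing each vertex $v$ by one or more *copies* and distributing the edge-ends at $v$ among them. Let $\operatorname{comp}(\Gamma)$ be the number of components of $\Gamma$, and let $e^*(S)$ be the number of edges with at least one end in $S$.

**Theorem 2.1** (Nash-Williams [17]). *For each vertex $v$ of a multigraph $\Gamma$, fix $s_v\ge1$ positive integers with sum $d_\Gamma(v)$. Then $\Gamma$ has a connected detachment in which these integers are the degrees of the copies of $v$ if and only if every $S\subseteq V(\Gamma)$ satisfies*
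$$\sum_{v\in S}s_v+\operatorname{comp}(\Gamma-S)\le e^*(S)+1. \tag{1}$$

The next corollary is the reason why edge-connectivity 3 is enough.

**Corollary 2.2.** *Let $\Gamma$ be a multigraph and let $X\subsetneq V(\Gamma)$. Suppose that one of the following holds.*

*(a) $\Gamma$ is 3-edge-connected and $\partial_\Gamma(S)\ge3|S|$ for all $S\subseteq X$.*

*(b) $\Gamma$ is 2-edge-connected and all vertices of $X$ have even degree.*

*Then $\Gamma$ has a connected detachment in which no vertex outside $X$ is split, and the copies of each $x\in X$ have degree 2, except for at most one of degree 1.*

*Proof.* We may assume that $X\ne\emptyset$. Put $s_x=\lceil d(x)/2\rceil$ for $x\in X$, and $s_v=1$ otherwise. Suppose that $v\in S\setminus X$ sends $j$ edges out of $S$. Removing $v$ from $S$ lowers the left side of (1) by at most $j$ and the right side by at least $j$. So it suffices to check (1) for $S\subseteq X$, and the case $S=\emptyset$ is clear.

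Write $\sigma=\sum_{x\in S}d(x)$ and $\partial=\partial_\Gamma(S)$, so that $e^*(S)=\sigma/2+\partial/2$. In case (a) we have $\sum_{x\in S}s_x\le\sigma/2+\partial/6$ and $\operatorname{comp}(\Gamma-S)\le\partial/3$. In case (b) we have $\sum_{x\in S}s_x=\sigma/2$ and $\operatorname{comp}(\Gamma-S)\le\partial/2$. In both cases (1) follows. ∎

**Lemma 2.3.** *Let $y$ and $z$ be vertices of degree 2 in a connected multigraph, incident with the edges $a,b$ and $e,e'$, respectively, where these four edges are distinct. Reattach the four edge-ends so that $y$ and $z$ receive either $\{a,e\}$ and $\{b,e'\}$, or $\{a,e'\}$ and $\{b,e\}$. At least one of the two resulting multigraphs is connected.*

*Proof.* A $y$–$z$ path uses one edge at $y$ and one edge at $z$. In one of the two multigraphs these edges are not placed together. In that multigraph $y$ and $z$ are still joined by a path, and every other vertex is still joined to one of them. ∎

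### 2.2. Liftings and spanning trees

To *lift* two edges $us$ and $sw$ at $s$ is to replace them by an edge $uw$, which is a loop if $u=w$.

**Theorem 2.4** (Lovász [13, Problem 6.53]). *Let $k\ge2$, and let $s$ be a loopless vertex of even degree in a $k$-edge-connected multigraph with at least three vertices. The edges at $s$ can be paired so that lifting all pairs and deleting $s$ leaves a $k$-edge-connected multigraph.*

**Theorem 2.5** (Nash-Williams [16]; Tutte [20]). *Every $2k$-edge-connected graph has $k$ edge-disjoint spanning trees.*

**Theorem 2.6** (Ellingham, Nam and Voss [6, Theorem 20]). *Every $m$-edge-connected graph $H$ has a spanning tree in which each vertex $v$ has degree at most $\lceil d_H(v)/m\rceil+2$.*

We also use the fact that every even set of vertices of a connected multigraph is the set of odd-degree vertices of some subgraph.

### 2.3. Paths, rounding and random choices

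**Theorem 2.7** (Erdős and Gallai [7]). *An $n$-vertex graph with no path of length $k$ has at most $(k-1)n/2$ edges.*

**Theorem 2.8** (Lovász [12]). *Every graph has a path decomposition $\mathcal P$ with $\mathcal P(v)\le2$ for all $v$.*

Lovász proves that one can take $\mathcal P(v)=1$ when all degrees are odd. The form above follows by temporarily attaching a pendant edge to each vertex of even degree.

**Lemma 2.9.** *For every digraph and every $p\in[0,1]$ there is a set $R$ of arcs such that $|d_R^+(v)-p\,d^+(v)|<1$ and $|d_R^-(v)-p\,d^-(v)|<1$ for all $v$.*

*Proof.* Require each of the two degrees to lie between the floor and the ceiling of its target. The matrix of this system is the incidence matrix of a bipartite graph, so it is totally unimodular. The constant vector $p$ is a solution, hence there is a 0–1 solution. ∎

We need two probabilistic facts, both found in [1]. The first is Chernoff's bound: a binomial variable with mean $\lambda$ is smaller than $\lambda/2$ with probability at most $e^{-\lambda/8}$. The second is the Local Lemma.

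**Lemma 2.10.** *Consider finitely many events $\mathcal E_b$, each mutually independent of all the other events $\mathcal E_{b'}$ with $b'\notin N_b$. Suppose that there are numbers $x_b\in[0,1)$ with $\Pr(\mathcal E_b)\le x_b\prod_{b'\in N_b}(1-x_{b'})$ for all $b$. Then with positive probability none of the events occurs.*

## 3. The prescribed ends lemma

In this section we decompose a graph into paths of length at least $\ell$, with exact control of their end-vertices. We first start long paths at every vertex, and then insert the remaining edges into them.

### 3.1. Long paths with given roots

**Lemma 3.1.** *Let $H$ be a graph, and let $a(v)\ge0$ be integers with $d_H(v)\ge4\ell(a(v)+1)$ for all $v$. Then $H$ contains edge-disjoint paths of length $\ell$, each with a designated first vertex, such that exactly $a(v)$ of them start at each vertex $v$.*

*Proof.* Let $\mathcal L$ be a maximal family of edge-disjoint paths of length $2\ell$, and let $R$ be the spanning subgraph formed by the remaining edges. For $S\subseteq V(H)$, let $t(S)$ be the number of members of $\mathcal L$ that meet $S$, and put $a(S)=\sum_{v\in S}a(v)$. By Theorem 2.7, the graph $R[S]$ has at most $\ell|S|$ edges. Each member of $\mathcal L$ contributes at most $4\ell$ to the degree sum of $S$. Thus
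$$4\ell\big(a(S)+|S|\big)\le\sum_{v\in S}d_H(v)\le2\ell|S|+\partial_R(S)+4\ell\,t(S),$$
and therefore
$$a(S)\le\partial_R(S)+t(S).\tag{2}$$

Build a network on $V(H)\cup\mathcal L$ together with a source and a sink, with the following arcs:

- an arc of capacity $a(v)$ from the source to each vertex $v$;
- two opposite arcs of capacity 1 for each edge of $R$;
- an arc of infinite capacity from $v$ to $L\in\mathcal L$ whenever $v$ lies on $L$;
- an arc of capacity 1 from each $L\in\mathcal L$ to the sink.

Consider a cut of finite capacity whose source side meets $V(H)$ in $S$. Its capacity is at least $a(V(H)\setminus S)+\partial_R(S)+t(S)$, which is at least $a(V(H))$ by (2). Hence some integral flow saturates all arcs leaving the source. We may assume that it has no directed cycles.

This flow yields edge-disjoint paths in $R$, possibly of length zero, with $a(v)$ of them starting at each $v$. Each of them is assigned its own member $L$ of $\mathcal L$, and ends on $L$. Stop each path at its first vertex on $L$, and continue along $L$ in a direction in which at least $\ell$ edges remain. The results are edge-disjoint paths of length at least $\ell$, and we keep the first $\ell$ edges of each. ∎

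### 3.2. Inserting edges

The next lemma is Lovász's construction [12]. We include the proof because we need to know that it shortens no path.

**Lemma 3.2.** *Let $\mathcal P$ be a family of edge-disjoint paths of length at least $\ell$ in $H$, with $\mathcal P(v)\ge1$ for all $v$. Let $xy$ be an edge not covered by $\mathcal P$. Then the edges of $\mathcal P$ together with $xy$ decompose into a family $\mathcal P'$ of $|\mathcal P|$ paths of length at least $\ell$, such that $\mathcal P'(y)=\mathcal P(y)-1$, $\mathcal P'(x)=\mathcal P(x)+1$, and $\mathcal P'(v)=\mathcal P(v)$ for all other $v$.*

*Proof.* For every vertex $z$ fix a path $P_z\in\mathcal P$ with end-vertex $z$. Put $y_0=y$. As long as $P_{y_i}$ contains $x$, let $y_{i+1}$ be the vertex just before $x$ when $P_{y_i}$ is traversed from $y_i$.

For $i\ge1$ the edge $xy_i$ is covered by $\mathcal P$, so $y_i\ne y_0$. Moreover, $y_i$ determines $y_{i-1}$: it is the end-vertex reached by following the path that contains $xy_i$ from $x$ through $y_i$. Hence the $y_i$ are distinct, and the sequence stops at some $y_t$ with $x\notin V(P_{y_t})$.

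For each $i<t$, replace the edge $xy_{i+1}$ of $P_{y_i}$ by $xy_i$. This gives a path of the same length in which the end-vertex $y_i$ has become $y_{i+1}$. A path may be changed twice, but then the two changes take place on different sides of $x$ and do not interfere. Finally, add the edge $y_tx$ to $P_{y_t}$. In total, one end has moved from $y_0$ to $x$. ∎

Applying the lemma to the successive edges of a trail gives the following.

**Corollary 3.3.** *Let $\mathcal P$ be as in Lemma 3.2, and let $W$ be a trail from $y$ to $z$ whose edges are not covered by $\mathcal P$. If $\mathcal P(y)\ge2$, then the edges of $W$ can be inserted into $\mathcal P$, keeping the number of paths fixed and all lengths at least $\ell$. The only effect on the numbers $\mathcal P(v)$ is that one end moves from $y$ to $z$. In particular, these numbers do not change if $y=z$.*

**Lemma 3.4** (Prescribed Ends Lemma). *Let $H$ be a graph, and let $f(v)\ge2$ be integers such that $f(v)\equiv d_H(v)\pmod2$ and $d_H(v)\ge8\ell f(v)$ for all $v$. Then $H$ has a decomposition $\mathcal P$ into paths of length at least $\ell$ with $\mathcal P(v)=f(v)$ for all $v$.*

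*Proof.* Since $8\ell f(v)\ge4\ell(f(v)+2)$, Lemma 3.1 gives a family of $\ell$-paths with at least $f(v)+1$ ends at each $v$. Decompose the uncovered edges into as few trails as possible. Then every vertex is an end of at most one open trail. Insert the trails one at a time by Corollary 3.3. Each vertex $v$ loses at most one end, so it always keeps at least $f(v)\ge2$ ends.

Thus $H$ has a decomposition $\mathcal P$ into paths of length at least $\ell$ with $\mathcal P(v)\ge f(v)$ for all $v$. Choose one with as few paths as possible. Suppose that $\mathcal P(y)>f(y)$ for some $y$. By parity, $\mathcal P(y)\ge f(y)+2$. Remove a path $W$ with end-vertices $y$ and $z$. Every vertex still has an end, and $y$ has at least two, so we can insert $W$ again as a trail from $y$ to $z$. Now $y$ has two ends fewer than at first, and all other vertices have as many as at first. This contradicts the choice of $\mathcal P$. ∎

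## 4. Clusters

From now on $G$ is a graph with minimum degree $\delta>0$, and we put
$$\mu(v)=d_G(v)/\delta\ge1.$$
A *coloring* of a graph is a map $c$ from its vertices to $\{1,\dots,6\}$. It need not be proper.

**Definition 4.1** (Cluster). Let $0<\eta\le1$. A nonempty colored subgraph $H$ of $G$ is *$\eta$-rich* if every $v\in V(H)$ has, in $H$, at least $\eta\,d_G(v)$ neighbors of each color. An *$\eta$-cluster* is a bipartite $\eta$-rich subgraph that is $\eta\delta$-edge-connected.

### 4.1. Finding clusters

When the degrees are very uneven, $G$ may have no coloring in which every vertex sees all colors. We show that a suitable subgraph always has one.

**Lemma 4.2.** *There are absolute constants $D$ and $\gamma>0$ such that every graph $J$ with minimum degree at least $D$ has a nonempty colored bipartite subgraph in which each vertex $v$ has at least $\gamma\,d_J(v)$ neighbors of each color.*

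*Proof.* Write $d=d_J$ and $m=|E(J)|$, and let $D$ be large. Direct each edge towards an end of larger or equal degree, and put $Z=\{v:d^+(v)\ge d(v)/4\}$. The vertices outside $Z$ have total out-degree at most $m/2$, so $\sum_{v\in Z}d(v)\ge m/2$.

Give every vertex an independent uniform label from $\{0,1,\dots,6\}$. For $1\le i\le6$, let $B_i$ be the set of vertices with label $i$, and let $B=B_1\cup\dots\cup B_6$. Let $A$ consist of the vertices $a\in Z$ with label 0 that have at least $d(a)/56$ out-neighbors in every $B_i$. By Chernoff's bound, a vertex of $Z$ belongs to $A$ with probability at least $\frac17(1-6e^{-D/224})\ge\frac18$. Fix an outcome with $\sum_{a\in A}d(a)\ge m/16$, and consider the bipartite graph formed by the edges directed from $A$ to $B$.

Put $\beta=1/4000$. As long as possible, delete a vertex $b\in B$ with fewer than $\beta d(b)$ remaining neighbors, or a vertex $a\in A$ with fewer than $d(a)/112$ remaining neighbors in some $B_i$. Deletions of the first kind destroy at most $2\beta m$ edges in total, and each deleted $a$ has lost at least $d(a)/112$ edges in this way. So the sum of $d(a)$ over the deleted vertices $a$ is at most $224\beta m<m/16$. Hence a nonempty graph $K$ survives.

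Give color $i$ to the vertices of $K$ in $B_i$, and color the vertices of $K$ in $A$ independently and uniformly at random. For $b\in V(K)\cap B$, let $\mathcal E_b$ be the event that $b$ has fewer than $\beta d(b)/12$ neighbors of some color. Then $\Pr(\mathcal E_b)\le6e^{-\beta d(b)/48}$. Let $N_b$ be the set of other vertices that have a common neighbor with $b$ in $K$, and put $x_b=d(b)^{-2}$.

Every edge $ab'$ of $K$ with $a\in A$ satisfies $d(b')\ge d(a)$. Hence $\sum_{b'\in N_K(a)}x_{b'}\le1/d(a)\le1/D$ for each such $a$. Using $1-x\ge e^{-2x}$ for $0\le x\le1/2$, we obtain
$$x_b\prod_{b'\in N_b}(1-x_{b'})\ge d(b)^{-2}e^{-2d(b)/D}\ge6e^{-\beta d(b)/48},$$
where the last inequality holds because $d(b)\ge D$ and $D$ is large. By Lemma 2.10, some coloring avoids all events $\mathcal E_b$. So we can take $\gamma=\beta/12$. ∎

**Lemma 4.3.** *There are absolute constants $\eta_0>0$ and $\delta_0\ge1100$ with the following property. If $\delta\ge\delta_0$, then $G$ has vertex-disjoint $\eta_0$-clusters $K_1,\dots,K_t$, with $t\ge1$, such that the set $X$ of all other vertices has a linear order in which each $x\in X$ has at most $d_G(x)/20$ earlier neighbors.*

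*Proof.* Put $\eta_0=\gamma/80$ and $\delta_0=\max\{20D,1100\}$, and take a maximal family of vertex-disjoint $\eta_0$-clusters. We claim that every nonempty $S\subseteq X$ contains a vertex $x$ with fewer than $d_G(x)/20$ neighbors in $S$. This claim implies that $t\ge1$, since it fails for $S=V(G)$. It also allows us to build the order from the last vertex to the first.

Suppose that the claim fails for $S$. By Lemma 4.2, the graph $G[S]$ has a bipartite $4\eta_0$-rich subgraph $K$. We pass to a highly edge-connected part of $K$ as in [9, Lemma 6]. Let $Y\subseteq V(K)$ be a minimal nonempty set with $\partial_K(Y)\le2\eta_0\delta$. Such a set exists because $\partial_K(V(K))=0$.

Each vertex of $Y$ sends at most $2\eta_0\delta$ edges of $K$ out of $Y$, so $K[Y]$ is $\eta_0$-rich. If $Y$ is partitioned into nonempty sets $Y_1$ and $Y_2$, then the number of edges of $K$ between them is
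$$\tfrac12\big(\partial_K(Y_1)+\partial_K(Y_2)-\partial_K(Y)\big)>\eta_0\delta.$$
Thus $K[Y]$ is an $\eta_0$-cluster inside $X$, contrary to maximality. ∎

### 4.2. Trees and links

We shall set aside two kinds of sparse subgraphs in a cluster.

**Lemma 4.4.** *If $\delta\ge230/\eta^2$, then every $\eta$-cluster has five edge-disjoint spanning trees, in each of which every vertex $v$ has degree at most $23\mu(v)/\eta$. The cluster is still $(\eta/2)$-rich after the edges of these trees are deleted.*

*Proof.* Put $m=\lfloor\eta\delta/10\rfloor\ge\eta\delta/20$. Theorem 2.5 gives $5m$ edge-disjoint spanning trees, which we group into five $m$-edge-connected spanning subgraphs. By Theorem 2.6, each of them has a spanning tree with degrees at most $d_G(v)/m+3\le23\mu(v)/\eta$. Together these five trees have at most $115\mu(v)/\eta\le\eta\,d_G(v)/2$ edges at $v$. ∎

**Lemma 4.5.** *Let $M\ge1$, put $M'=3(M+2)/\eta+5$, and suppose that $\delta\ge M'$. In every $\eta$-rich subgraph we can choose and direct some edges, called links, so that the following hold.*

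*(i) The two ends of each link have different colors.*

*(ii) For every $v$ and every color $i\ne c(v)$, exactly $\lceil M\mu(v)\rceil$ links go from $v$ to vertices of color $i$.*

*(iii) At most $M'\mu(v)$ links enter each vertex $v$.*

*Proof.* For each two distinct colors, orient the edges between them so that in-degree and out-degree differ by at most one at every vertex. Then each $v$ has at least $\eta\,d_G(v)/2-1\ge\eta\,d_G(v)/3$ out-neighbors of each color other than $c(v)$. For each ordered pair $(j,i)$ of distinct colors, apply Lemma 2.9 with $p=3(M+2)/(\eta\delta)$ to the arcs from color $j$ to color $i$.

Each $v$ keeps more than $(M+2)\mu(v)-1\ge\lceil M\mu(v)\rceil$ arcs to each other color, and receives at most $p\,d_G(v)+5\le M'\mu(v)$ arcs in total. We discard the surplus arcs. ∎

## 5. Decomposition outside the clusters

Throughout this section $\delta\ge\delta_0$, and $K_1,\dots,K_t$ and the ordered set $X$ are given by Lemma 4.3. The vertices of $U=V(G)\setminus X$ carry the colors they have in their clusters, and the vertices of $X$ are uncolored. Let $G_0$ be obtained from $G$ by deleting the edges of the clusters. Note that an edge of $G_0$ may have both ends in the same cluster.

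We call the clusters and the vertices of $X$ *nodes*, so that every vertex of $G$ belongs to exactly one node. For a path family $\mathcal P$ in $G_0$, let $\Gamma(\mathcal P)$ be the multigraph on the nodes with one edge for each path, joining the nodes of its end-vertices.

We first record the edge-connectivity of $G$ in a path family with few ends at each vertex. For $k=2$, a closely related statement is [4, Lemma 4.1].

**Lemma 5.1.** *Let $k\in\{2,3\}$, suppose that $G$ is $k$-edge-connected, and let $R\subseteq E(G_0)$. Then $G_0-R$ contains a family $\mathcal S$ of paths of length 1 or 2 such that $\mathcal S(v)\le7$ for all $v$ and $\Gamma(R\cup\mathcal S)$ is $k$-edge-connected.*

*Proof.* We may assume that there are at least two nodes. The multigraph $\Gamma(E(G_0))$ is $k$-edge-connected. Remove from it $k$ maximal forests in succession, and let $F$ be their union. If a cut has an edge outside $F$, then each of the forests crosses that cut. So $\Gamma(F)$ is $k$-edge-connected. Orient each forest with out-degrees at most one. Then every vertex of $G$ is the tail of at most three edges of $F$.

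Starting from $\Gamma(F\cup R)$, add a new vertex $v^*$ for every $v\in V(G)$. Redirect to $v^*$ all edges of $F\setminus R$ whose head in $G$ is $v$. Then join $v^*$ to the node of $v$ by three or four *auxiliary* edges, so that $v^*$ has even degree. The result is $k$-edge-connected. Indeed, a cut that separates some $v^*$ from the node of $v$ has at least three edges, and every other cut is a cut of $\Gamma(F\cup R)$.

Eliminate the new vertices one at a time by Theorem 2.4. They are pairwise nonadjacent, so each lifted pair is of one of three kinds.

- Two edges $uv,u'v\in F\setminus R$ with head $v$. We put the path $uvu'$ into $\mathcal S$.
- An edge $uv\in F\setminus R$ with head $v$ and an auxiliary edge. We put the path $uv$ into $\mathcal S$.
- Two auxiliary edges. They give a loop, which we discard.

The final multigraph is $\Gamma(R\cup\mathcal S)$. Every end of a member of $\mathcal S$ at $v$ comes from an edge of $F$ with tail $v$ or from an auxiliary edge at $v^*$. Hence $\mathcal S(v)\le3+4$. ∎

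The main result of this section moves almost all ends out of $X$ without losing the connection between the clusters.

**Theorem 5.2.** *If $G$ is 3-edge-connected or Eulerian, then $G_0$ has a path decomposition $\mathcal P$ with the following properties.*

*(i) At most four colors occur on each path.*

*(ii) $\mathcal P(u)\le3340\,\mu(u)$ for $u\in U$, and $\mathcal P(x)\le1$ for $x\in X$.*

*(iii) Every path has an end-vertex in $U$, and the subgraph of $\Gamma(\mathcal P)$ induced by the clusters is connected.*

*Proof.* Put $k=3$ if $G$ is 3-edge-connected, and $k=2$ otherwise. Since Eulerian graphs have no bridges, $G$ is $k$-edge-connected.

*Reserved edges.* Place $U$ after $X$ in the order, and direct every edge that meets $X$ towards its later end. Apply Lemma 2.9 with $p=1100/\delta$ to obtain a set $R$ of these edges. For $x\in X$ and $u\in U$ we have
$$d_R^+(x)\ge1045\mu(x)-1,\qquad d_R^-(x)\le55\mu(x)+1,\qquad d_R^-(u)\le1100\mu(u)+1.$$
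As $\mu(x)\ge1$, the first two bounds imply that
$$d_R^+(x)\ge5\big(37+3d_R^-(x)\big)+1\qquad\text{for all }x\in X.\tag{3}$$

*An initial decomposition.* Let $\mathcal S$ be given by Lemma 5.1. Assign each edge of $G_0$ not covered by $R\cup\mathcal S$ to one of the 15 pairs of colors, choosing a pair that contains all colors present at its ends. Decompose each of the 15 resulting graphs by Theorem 2.8, and let $\mathcal Q$ be the family of all paths obtained. Then $\mathcal P=R\cup\mathcal S\cup\mathcal Q$ decomposes $G_0$, and $\mathcal S(v)+\mathcal Q(v)\le37$ for all $v$.

A *pairing* of a path decomposition of $G_0$ consists, for every $x\in X$, of a partition of the paths ending at $x$ into pairs and at most one singleton. A pairing defines a detachment of $\Gamma(\mathcal P)$, with one copy of $x$ for each part. We call the pairing *connected* if this detachment is connected.

The multigraph $\Gamma(\mathcal P)$ is $k$-edge-connected. By (3), every $S\subseteq X$ satisfies
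$$\partial_{\Gamma(\mathcal P)}(S)\ge\sum_{x\in S}\big(d_R^+(x)-d_R^-(x)\big)\ge3|S|.$$
If $k=2$, then $\mathcal P(x)\equiv d_G(x)\equiv0\pmod2$ for all $x\in X$. In both cases Corollary 2.2 shows that $\mathcal P$ has a connected pairing.

*Moving the ends.* We treat the vertices of $X$ in increasing order. Throughout, $\mathcal P$ remains a path decomposition of $G_0$ with a connected pairing. After each vertex is treated, the following will hold, as they do at the start.

(a) At most two colors occur on the internal vertices of each path.

(b) $\mathcal P(x)\le1$ for every treated vertex $x$.

(c) Every edge of $R$ whose tail is untreated is a member of $\mathcal P$.

(d) If $v$ is untreated or lies in $U$, then $\mathcal P(v)\le d_R^+(v)+37+d_R^-(v)+2n(v)$, where $n(v)$ counts the edges of $R$ that enter $v$ from treated vertices.

Let $x$ be the first untreated vertex. Call the edges of $R$ leaving $x$ *spare*, and call the other paths ending at $x$ *old*. By (c) and (d), the number $q$ of old paths is at most $37+3d_R^-(x)$. By (3), at least $(d_R^+(x)-q-1)/2\ge2q$ of the pairs at $x$ consist of two spare edges. Allot two such pairs to each old path, using no pair twice. For each old path $P$ in turn, unless it is the singleton at $x$, do the following.

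1. *Cut.* Consider the four heads of the spare edges allotted to $P$. If one of them is an internal vertex of $P$, cut $P$ at the one, $u$, that is nearest to $x$ along $P$. If $u\in X$, let the two parts form a new pair at $u$. In the detachment, this subdivides an edge or reroutes it through a cluster, so the pairing stays connected. Let $P^*$ be the part ending at $x$, and put $P^*=P$ if no cut was made.

2. *Exchange.* The path $P^*$ contains at most one of the four heads. So one allotted pair $\{e,e'\}$ has both heads outside $P^*$. By Lemma 2.3, we can exchange partners between $\{e,e'\}$ and the pair containing $P^*$ so that the pairing stays connected. Now $P^*$ is paired with $e$, say.

3. *Merge.* Replace $P^*$ and $e$ by their union, which is a path. In the detachment, this suppresses a vertex of degree 2.

These steps do not affect the pairs allotted to other old paths. When they are finished, every remaining pair at $x$ consists of two spare edges, and we merge each such pair into a path of length two. Then (b) holds at $x$.

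The only vertex that became internal to a path is $x$, which is uncolored, so (a) is preserved. We changed only paths ending at $x$, so (c) is preserved. New ends were created only by cuts. Each cut adds two ends at the head of a spare edge, which comes after $x$, and each spare edge accounts for at most one cut. Hence (b) and (d) are preserved.

*Conclusion.* When all of $X$ has been treated, (a) implies (i). By (d), every $u\in U$ satisfies $\mathcal P(u)\le37+3d_R^-(u)\le3340\mu(u)$, and together with (b) this gives (ii). The final detachment is connected, contains a cluster, and all its vertices other than the clusters have degree one. This gives (iii). ∎

## 6. Decomposition inside the clusters

In this section $0<\eta\le1$ and $M\ge1$ are fixed. The constants hidden in $O(\cdot)$ depend only on $\eta$ and $M$, and never on $\ell$ or $G$.

### 6.1. Self-avoiding tours

The next lemma builds a tour from long monochromatic paths and a given path family.

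**Lemma 6.1.** *There is $C_1=C_1(\eta,M)$ such that the following holds whenever $\delta\ge C_1\ell$. Let $H$ be an $\eta$-rich subgraph of $G$, and regard the vertices outside $H$ as uncolored. Let $\mathcal P$ be a path family in $G-E(H)$, with all end-vertices in $V(H)$, such that*

*(i) at most four colors occur on each path;*

*(ii) $\mathcal P(v)\le M\mu(v)$ for all $v$;*

*(iii) the end graph of $\mathcal P$, with vertex set $V(H)$, is connected;*

*(iv) the union $H^+$ of $H$ and the paths of $\mathcal P$ is even.*

*Then $H^+$ has an $\ell$-self-avoiding Euler tour.*

*Proof.* Put $m(v)=\lceil2(M+10)\mu(v)\rceil$. By Lemma 4.5, choose links in $H$ so that $m(v)$ links go from each $v$ to each color other than $c(v)$, and the number $g(v)$ of links entering $v$ is $O(\mu(v))$.

For each two distinct colors, decompose the edges of $H$ between them that are not links by Theorem 2.8. The resulting paths and the members of $\mathcal P$ are called *pieces*. At most $M\mu(v)+10\le m(v)/2$ pieces end at $v$.

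The edges of $H$ whose ends have equal colors form a spanning subgraph $H_0$ with $d_{H_0}(v)\ge\eta\delta\mu(v)$. Choose $f(v)\in\{g(v)+2,g(v)+3\}$ with the parity of $d_{H_0}(v)$. Since $f(v)=O(\mu(v))$, we have $d_{H_0}(v)\ge8\ell f(v)$ if $C_1$ is large. By Lemma 3.4, the graph $H_0$ decomposes into paths of length at least $\ell$ with exactly $f(v)$ ends at each $v$. We call these paths *strands*. Each strand is monochromatic.

Attach the links entering each vertex $v$ to distinct strands ending at $v$. A strand together with the at most two links attached to it is a trail, which we call a *cable*. Both ends of a cable receive the color of its strand. At each $v\in V(H)$ there are exactly $m(v)$ cable ends of each color $i\ne c(v)$, and two or three of color $c(v)$. The cables and the pieces decompose $H^+$.

Label the two ends of each piece with two different colors that do not occur on that piece. This is possible because there are six colors. A *transition system* partitions, at each $v\in V(H)$, the ends of cables and pieces at $v$ into pairs, called *transitions*. It is *admissible* if each transition consists of either

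- a piece end with label $i$ and a cable end of color $i$, or
- two cable ends of different colors.

Following the transitions decomposes $H^+$ into closed trails.

**Claim 6.2.** *There is an admissible transition system.*

*Proof.* The labels at $v$ differ from $c(v)$, so we can match each piece end at $v$ with a cable end of the required color. By (iv), an even number $2n$ of cable ends remain. Each color has at most $m(v)$ of them, and five colors have at least $m(v)/2$ each. So no color has more than $n$. List the ends by color, and pair the $j$th with the $(j+n)$th. ∎

Choose an admissible system with as few closed trails as possible. The next argument follows the proof of Kotzig's theorem on Euler tours with forbidden transitions [10].

**Claim 6.3.** *There is only one closed trail.*

*Proof.* Suppose that two transitions at $v$ lie on different closed trails. Exchanging partners between them, in either of the two ways, fuses these trails. So no such exchange is admissible.

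If both transitions consist of cable ends, one of the two exchanges again pairs different colors. Hence all transitions at $v$ consisting of two cable ends lie on one closed trail $W_v$. Now take a transition at $v$ between a piece end and a cable end of color $i$. Since at most $m(v)/2$ pieces end at $v$, another cable end of color $i$ at $v$ is paired with a cable end. Swapping these two ends of color $i$ is admissible. Therefore every transition at $v$ lies on $W_v$.

A piece with end-vertices $v$ and $v'$ shows that $W_v=W_{v'}$. By (iii), all the trails $W_v$ coincide. ∎

**Claim 6.4.** *The resulting Euler tour is $\ell$-self-avoiding.*

*Proof.* Let $Q$ and $Q'$ be consecutive strands of the tour, with colors $i$ and $j$, and let $J$ be the segment between them. We show that $QJQ'$ is a path.

Follow $Q$ to the end $v$ of its cable. The tail of a link attached to $Q$ does not have color $i$. So we obtain a path ending at $v$ all of whose other vertices have color $i$. In the same way, $Q'$ gives a path ending at a vertex $v'$ all of whose other vertices have color $j$. By admissibility $i\ne j$, and either $v=v'$ is the place where the two cables are paired, or a piece on which neither $i$ nor $j$ occurs joins $v$ to $v'$. In both cases $QJQ'$ is a path.

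Every strand has at least $\ell$ edges, so each segment of length at most $\ell$ lies in one of the paths $QJQ'$. ∎

This completes the proof of Lemma 6.1. ∎

### 6.2. Absorbing requests

A cluster must supply the edges that complete the paths of Theorem 5.2 to lengths divisible by $\ell$.

**Definition 6.5** (Request). A *request* at a vertex $v$ of a cluster is a triple $(v,i,a)$, where $i\ne c(v)$ is a color and $a\in\{0,\dots,\ell\}$ is its *length*. A path in the cluster *serves* the request if it starts at $v$, has length $a$, and all its other vertices have color $i$.

**Theorem 6.6.** *There is $C_2=C_2(\eta,M)$ such that the following holds whenever $\delta\ge C_2\ell$. Let $K$ be an $\eta$-cluster. Consider a list of requests in $K$, with at most $M\mu(v)$ at each vertex $v$, whose total length is congruent to $|E(K)|$ modulo $\ell$. Then the requests can be served by edge-disjoint paths so that the remaining edges of $K$ have a $P_\ell$-decomposition.*

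*Proof.* Let $A$ and $B$ be the vertex classes of $K$. Take the trees $T_1,\dots,T_5$ of Lemma 4.4, and let $K'$ be the $(\eta/2)$-rich graph left when their edges are deleted.

*Extra requests.* Add to $T_1$ a subgraph of $T_2$ with the same odd-degree vertices as $T_1$. This gives a spanning Eulerian subgraph of $K$. Cut an Euler tour of it into paths $uxw$ with $u,w\in A$ and $x\in B$. These paths form a family $\mathcal C_A$ whose end graph, with vertex set $A$, is connected. In the same way, $T_3$ and $T_4$ give a family $\mathcal C_B$ of paths of length two whose end graph, with vertex set $B$, is connected.

For each path $uxw$ in $\mathcal C_A\cup\mathcal C_B$, add a request $(x,i,\ell-1)$ with $i\notin\{c(u),c(x),c(w)\}$. Any path serving it extends to a path of length $\ell$ by adding $ux$, and also by adding $wx$.

We shall remove from $K$ the paths serving all requests, together with one edge of each member of $\mathcal C_A\cup\mathcal C_B$. The number of edges left does not depend on the choices made, and it is divisible by $\ell$. If it is odd, then $\ell$ is odd, and we make it even by adding one arbitrary request of length $\ell$. There are still only $O(\mu(v))$ requests at each vertex $v$.

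*Serving the requests.* Choose links in $K'$ by Lemma 4.5, so that each request $(v,i,a)$ with $a\ge1$ can be given its own link from $v$ to a vertex of color $i$. Each vertex $v$ is incident with $O(\mu(v))$ links.

Direct the edges of $K'$ whose ends have equal colors from $A$ to $B$, and apply Lemma 2.9 with $p=1/2$. This splits these edges into two spanning subgraphs $H_1$ and $H_2$, in both of which each $v$ has degree at least $\eta\delta\mu(v)/4-1$. If $C_2$ is large, Lemma 3.1 applies to $H_1$. It gives edge-disjoint paths of length $\ell$, one starting at the head of each link that was given to a request. These paths are monochromatic.

We serve $(v,i,a)$ by its link followed by the first $a-1$ edges of the corresponding path. This is a path because $c(v)\ne i$. Requests of length zero need no edges. We have used no edge of $H_2$, and only $O(\mu(v))$ edges from each $v$ to other colors. So the unused part of $K'$ is $(\eta/5)$-rich if $C_2$ is large.

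*Repairing the parities.* For each $uxw\in\mathcal C_A\cup\mathcal C_B$, extend the path serving its request by the edge $ux$. Let $K^*$ be the spanning subgraph of $K$ formed by the edges still unused. To *switch* $uxw$ is to use $wx$ instead of $ux$. This changes the parity of the degrees of $u$ and $w$ in $K^*$, and of no other vertex.

Since $K^*$ is bipartite and has an even number of edges, each of $A$ and $B$ contains an even number of vertices of odd degree. The end graph of $\mathcal C_A$ is connected, so we can switch some members of $\mathcal C_A$ to make all degrees in $A$ even. We do the same for $B$ with $\mathcal C_B$.

Now $K^*$ is even and contains $T_5$, and $K^*-E(T_5)$ is $(\eta/5)$-rich. If $C_2$ is large, Lemma 6.1 applies with parameters $\eta/5$ and $23/\eta$ to $H=K^*-E(T_5)$ and $\mathcal P=E(T_5)$. So $K^*$ has an $\ell$-self-avoiding Euler tour. Its length is divisible by $\ell$, and we cut it into paths of length $\ell$. Together with the $\ell$-paths that came from the extra requests, they form the required $P_\ell$-decomposition. ∎

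## 7. Decomposition of graphs of linear minimum degree

We now combine the results of Sections 5 and 6. In both proofs, the clusters $K_1,\dots,K_t$ and the sets $U$ and $X$ are those of Lemma 4.3, and $\mathcal P$ is the decomposition of $G_0$ given by Theorem 5.2.

### 7.1. Eulerian graphs

**Theorem 7.1.** *There is an absolute constant $C$ such that, for every $\ell$, every Eulerian graph with minimum degree at least $C\ell$ has an $\ell$-self-avoiding Euler tour.*

*Proof.* For $x\in X$, the number $\mathcal P(x)$ is even and at most one, so all end-vertices of $\mathcal P$ lie in $U$. By Lemma 4.4, each $K_j$ has a spanning tree $T_j$ with degrees at most $23\mu(v)/\eta_0$ such that $K_j-E(T_j)$ is $(\eta_0/2)$-rich. Let $H$ be the union of the graphs $K_j-E(T_j)$, and add the edges of all the trees $T_j$ to $\mathcal P$.

By Theorem 5.2(iii), the end graph of the enlarged family is connected on $U=V(H)$. Thus Lemma 6.1 applies with $\eta=\eta_0/2$ and $M=3340+23/\eta_0$, and $H^+=G$. Both parameters are absolute constants, so the required value of $C$ is absolute as well. ∎

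### 7.2. 3-edge-connected graphs

**Theorem 7.2.** *There is an absolute constant $C$ such that, for every $\ell$, every 3-edge-connected graph $G$ with minimum degree at least $C\ell$ decomposes into paths of length $\ell$ and at most one shorter path. In particular, $G$ has a $P_\ell$-decomposition if $\ell$ divides $|E(G)|$.*

*Proof.* Take $C=\max\{\delta_0,C_2(\eta_0,3341)\}$. Let $\rho\in\{0,\dots,\ell-1\}$ be the residue of $|E(G)|$ modulo $\ell$.

For each $P\in\mathcal P$ and each end-vertex $u\in U$ of $P$, we choose a number $a(P,u)\in\{0,\dots,\ell-1\}$ so that
$$|E(P)|+\sum_u a(P,u)\equiv0\pmod\ell\qquad\text{for every }P\in\mathcal P.\tag{4}$$
This is possible because every path has an end-vertex in $U$. Let $\alpha_j$ be the sum of the numbers $a(P,u)$ with $u\in V(K_j)$.

If $P$ has end-vertices $u,u'\in U$, we may add any residue to $a(P,u)$ and subtract it from $a(P,u')$ without affecting (4). By Theorem 5.2(iii), the subgraph of $\Gamma(\mathcal P)$ induced by the clusters has a spanning tree, which we root at $K_1$. Making such changes along this tree, from the leaves to the root, we obtain $\alpha_j\equiv|E(K_j)|\pmod\ell$ for all $j\ge2$. Summing (4) gives
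$$\sum_j\alpha_j\equiv-|E(G_0)|\equiv\sum_j|E(K_j)|-\rho\pmod\ell,$$
and therefore $\alpha_1+\rho\equiv|E(K_1)|\pmod\ell$.

At least two colors are missing from each $P\in\mathcal P$. For each end-vertex $u\in U$ of $P$, choose a missing color $i(P,u)$, using different colors for different end-vertices, and make the request $(u,i(P,u),a(P,u))$. Make one more request, of length $\rho$, in $K_1$. There are at most $3341\mu(u)$ requests at each $u\in U$. By Theorem 6.6, the requests in every cluster can be served so that the rest of the cluster has a $P_\ell$-decomposition.

Extend each $P\in\mathcal P$ by the paths that serve its requests. By the choice of the colors, the result is a path. Its length is divisible by $\ell$ by (4), so we can cut it into paths of length $\ell$. The only edges left are those of the path serving the additional request, which has length $\rho$. ∎

**Corollary 7.3.** *There is an absolute constant $C$ such that $\ell/2\le k'_{P_\ell}\le k_{P_\ell}\le C\ell$ for all $\ell\ge3$.*

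*Proof.* The upper bound follows from Theorem 7.2. For the lower bound, put $s=\lceil\ell/2\rceil-1$. The complete bipartite graph $K_{s,\ell}$ is $s$-edge-connected and has $s\ell$ edges, but its longest path has length $2s<\ell$. ∎

## 8. Concluding remarks

For $\ell\ge7$, the graph $K_{s,\ell}$ above is 3-edge-connected, so the degree bound in Theorem 7.2 has the right order. The same is true of Theorem 7.1, as a complete graph of odd order $\ell-1$ or $\ell$ is Eulerian and has no path of length $\ell$. By the examples in [4], edge-connectivity 3 cannot be replaced by 2 in Theorem 7.2.

We made no attempt to optimize $C$, and the value given by the proof is very large. For bipartite graphs and small $\ell$, the explicit bounds of [5] remain smaller. It would be interesting to find the best constants in Theorems 7.1 and 7.2.

Stars also satisfy a linear bound, by the work of Lovász, Thomassen, Wu and Zhang [14]. It is natural to ask whether $k_T=O(|E(T)|)$ for all trees $T$. Our method does not answer this question, because the arguments of Section 3 are specific to paths.

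## References

[1] N. Alon and J. H. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.

[2] J. Barát and C. Thomassen, Claw-decompositions and Tutte-orientations, *J. Graph Theory* 52 (2006), 135–146.

[3] J. Bensmail, A. Harutyunyan, T.-N. Le, M. Merker and S. Thomassé, A proof of the Barát–Thomassen conjecture, *J. Combin. Theory Ser. B* 124 (2017), 39–55.

[4] J. Bensmail, A. Harutyunyan, T.-N. Le and S. Thomassé, Edge-partitioning a graph into paths: beyond the Barát–Thomassen conjecture, *Combinatorica* 39 (2019), 239–263.

[5] F. Botler, G. O. Mota, M. T. I. Oshiro and Y. Wakabayashi, Decomposing highly edge-connected graphs into paths of any given length, *J. Combin. Theory Ser. B* 122 (2017), 508–542.

[6] M. N. Ellingham, Y. Nam and H.-J. Voss, Connected $(g,f)$-factors, *J. Graph Theory* 39 (2002), 62–75.

[7] P. Erdős and T. Gallai, On maximal paths and circuits of graphs, *Acta Math. Acad. Sci. Hungar.* 10 (1959), 337–356.

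[8] M. Hasanvand, Edge-decompositions of $O(m)$-edge-connected graphs into isomorphic copies of a fixed tree of size $m$, arXiv:2205.10871.

[9] T. Klimošová and S. Thomassé, Edge-partitioning 3-edge-connected graphs into paths, *J. Combin. Theory Ser. B* 156 (2022); arXiv:1907.11600.

[10] A. Kotzig, Moves without forbidden transitions in a graph, *Mat. Časopis Sloven. Akad. Vied* 18 (1968), 76–80.

[11] T.-N. Le, Locally self-avoiding Eulerian tours, *J. Combin. Theory Ser. B* 135 (2019); arXiv:1611.07486.

[12] L. Lovász, On covering of graphs, in *Theory of Graphs (Proc. Colloq., Tihany, 1966)*, Academic Press, 1968, 231–236.

[13] L. Lovász, *Combinatorial Problems and Exercises*, North-Holland, 1979.

[14] L. M. Lovász, C. Thomassen, Y. Wu and C.-Q. Zhang, Nowhere-zero 3-flows and modulo $k$-orientations, *J. Combin. Theory Ser. B* 103 (2013), 587–598.

[15] R. Montgomery, A. Müyesser, A. Pokrovskiy and B. Sudakov, Approximate path decompositions of regular graphs, arXiv:2406.02514.

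[16] C. St. J. A. Nash-Williams, Edge-disjoint spanning trees of finite graphs, *J. London Math. Soc.* 36 (1961), 445–450.

[17] C. St. J. A. Nash-Williams, Connected detachments of graphs and generalized Euler trails, *J. London Math. Soc.* (2) 31 (1985), 17–29.

[18] C. Thomassen, Decompositions of highly connected graphs into paths of length 3, *J. Graph Theory* 58 (2008), 286–292.

[19] C. Thomassen, Decomposing graphs into paths of fixed length, *Combinatorica* 33 (2013), 97–123.

[20] W. T. Tutte, On the problem of decomposing a graph into $n$ connected factors, *J. London Math. Soc.* 36 (1961), 221–230.
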